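\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\EE}{\mathbf E}
\newcommand{\ee}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[First order dynamical phase transitions]
{First order phase transitions in the large deviations of reversible particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider reversible particle systems on a torus and time symmetric linear functionals of their empirical measure and flow, in the limit of long time followed by large volume. We prove that first order dynamical phase transitions occur at a fixed nonzero bias in two classes of systems with positive rates and product invariant measure. For a class of kinetically constrained models, which includes the East and the one spin facilitated Fredrickson--Andersen models in every dimension and at every density, the jump of the activity survives when the constraint is softened. For exclusion processes with speed change, a double tangent of the equilibrium mean of the observable produces an exactly affine piece of the dynamical free energy, and the biased system separates into two phases. Both results follow from a variational criterion which uses no symmetry, no spectral gap and no expansion. We also work out some examples.
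\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

We consider a reversible particle system on the discrete torus $\bb T_N^d$, observed during a time $T$. Its long time fluctuations are described by the \emph{empirical measure} $\mu_T$, which records where the time is spent, and by the \emph{empirical flow} $Q_T$, which records the jumps. The joint large deviation principle (LDP) for this pair is proved in \cite{BFG1} and developed in \cite{BFG2}.

Given a linear functional of $(\mu_T,Q_T)$, the logarithm of its generating function, per unit time and volume, is called the \emph{dynamical free energy}, and the conjugate parameter $s$ is called the \emph{bias}. For fixed $N$ the free energy is analytic. A \emph{dynamical phase transition} is a singularity that appears as $N\to\infty$. Two lines of research predict such singularities.

\medskip

The first concerns glasses, and is one of the motivations given in \cite{BFG2}. In a kinetically constrained model a spin can flip only if there are excitations nearby. The mean number of jumps per unit time and volume, or \emph{activity}, is then discontinuous at $s=0$ \cite{G,BT}. The reason is that the constraint is hard: a configuration without excitations never moves. In a liquid no move is forbidden, and the proposal that the glass transition is governed by a first order transition among trajectories \cite{HJGC} requires the discontinuity to survive when the constraint can be violated at a small rate. This was found in \cite{EJCG} for a Fredrickson--Andersen chain, with an added hopping term tuned to give an exactly solvable model. For the softened East chain a duality locates the possible transition, and its existence is inferred from simulations \cite{EJ}.

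The second concerns diffusive lattice gases. When the bias vanishes as $N^{-2}$, the macroscopic fluctuation theory \cite{MFT} gives a variational problem for the density profile. It predicts phase separation when the equilibrium mean of the observable is not a concave function of the density, see e.g.\ \cite{LGW,JTS}. This does not decide what happens at fixed bias, where a family of finite domains could replace the two phases. Separation into empty and full regions can be proved by a trial configuration \cite{G,JTS}. Coexistence involving a phase of intermediate density is a different matter, since such a phase is not known explicitly and is expected to have long range correlations \cite{JTS}.

\medskip

In this paper we prove both predictions. For softened constraints we show that the activity jumps at a strictly positive bias, and we compute the location and the size of the jump to leading order in the softness (Theorem~\ref{t:kcm}). For exclusion processes we show that, at fixed small bias, the free energy is exactly affine on an interval of densities, where the biased steady state is a mixture of two kinds of phases (Theorem~\ref{t:gas}). Both theorems hold in every dimension $d\ge1$.

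They are deduced from one criterion (Theorem~\ref{t:main}). Suppose that an interface between two phases costs much more than cutting one phase along a surface and gluing it to a product measure. Then no ergodic minimizer of the variational problem for the free energy contains a sizeable amount of both phases. The proof is an induction on the length scale. If both phases are present and are nearly pure on a given scale, they have the same energy up to a small surface term. This makes interfaces unprofitable, and purity propagates to the next scale. The phases are never constructed.

Our results require small softness or small bias, and they concern time symmetric observables. We do not treat currents, cooperative constraints, or the critical end point described in \cite{EJCG,EJ}.

\medskip

We end with some bibliographical remarks. Large deviations of lattice gases for long times and on the diffusive scale are studied rigorously in \cite{BGL}. For reversible dynamics the free energy is the ground state energy of a quantum spin system, and first order transitions without symmetry are usually obtained from the Pirogov--Sinai theory \cite{PS,Z}, in the quantum versions of \cite{BKU,DFF,Y}. These treat perturbations of classical models with finitely many ground states, and they yield gapped phases. A Peierls argument for gapless magnets with a discrete symmetry is given in \cite{YL}. The small bias regime resembles the Kac regime of \cite{LMP}.

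The comparison of the two phases inside a contour is the basic idea of \cite{PS,Z}, and the deduction of a jump from a forbidden interval of the order parameter is in the spirit of \cite{KS}. We also use the IMS localization formula \cite{CFKS}, De Giorgi's averaging over the position of a cut \cite{DM}, the block estimates of \cite{GPV}, and the bisection idea behind the bounds on the East model in \cite{AD,CMRT}. All of these are proved below in the form that we need.

\section{Basic setting}

We write $|x|$ for the $\ell^\infty$ norm on $\bb Z^d$, $e_1,\dots,e_d$ for the unit vectors and $\tau_x$ for the translations. Two points are \emph{adjacent} if their distance is $1$. The integral of $f$ is $\nu(f)$, and $\pi_\rho$ is the Bernoulli product measure of density $\rho$.

\subsection{Time symmetric observables}

Take an irreducible reversible chain on a finite set, with rates $r(y,z)$ and $r(y)=\sum_z r(y,z)$. Let $f$ be a function of the state and $g(y,z)=g(z,y)$ a function of the jump. Then
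\begin{multline}\label{var}
\lim_{T\to\infty}\frac1T\log \bb E\, e^{T\langle\mu_T,f\rangle+T\langle Q_T,g\rangle}\\
=-\min_{\nu}\Big\{\nu(r-f)-\sum_{y\ne z}e^{g(y,z)}\sqrt{\nu(y)r(y,z)\,\nu(z)r(z,y)}\Big\},
\end{multline}
where $\nu$ ranges over the probability measures. Indeed the left hand side is the top eigenvalue of the tilted generator, which is self-adjoint, and \eqref{var} is the Rayleigh--Ritz formula. It is also the Legendre transform of the rate function of \cite{BFG1,BFG2} after the optimization over the flow. The minimizer is unique. It is the limit of $\mu_T$ under the tilted law, and we call it the \emph{biased steady state}.

\subsection{Local forms and ground states}

Let $\Sigma$ be a finite set and $\Omega=\Sigma^{\bb Z^d}$. A \emph{local form} is a real symmetric matrix $h$, indexed by $\Sigma^B$ for some finite $B\subset\bb Z^d$, whose off-diagonal entries are nonpositive. For a finite measure $\nu$ on $\Omega$ let $\nu_\sigma=\nu(\{\sigma\}\times\cdot\,)$, a measure on $\Sigma^{B^c}$, and set
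\[
h(\nu):=\sum_{\sigma,\sigma'\in\Sigma^B}h(\sigma,\sigma')\int\sqrt{d\nu_\sigma\,d\nu_{\sigma'}}\,.
\]
The same definition applies to measures on a finite set of sites containing $B$. A local function is a diagonal local form. We write $h_j$ for the translate of $h$ by $j$, and $H_V=\sum_{j\in V}h_j$.

By the standard properties of Hellinger integrals, $h$ is bounded and convex on probability measures. It does not increase under a Markov kernel that reads and changes only the spins outside $B$, and it is not affected by adding independent spins outside $B$. Moreover $h(\nu)$ is the increasing limit of its values on the finite marginals of $\nu$, so that $h$ is lower semicontinuous.

Let $\ee$ be the minimum of $h$ over the translation invariant probability measures. We call the minimizers \emph{ground states}. The following facts are proved in the appendix.

\begin{proposition}\label{p:tl}
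\begin{itemize}
\item[(i)] Almost every ergodic component of a ground state is a ground state.
\item[(ii)] The minimum of $N^{-d}H_{\bb T_N^d}$ converges to $\ee$ as $N\to\infty$.
\item[(iii)] Suppose that $\Sigma=\{0,1\}$ and that $h$ conserves the number of particles. If $k_N/N^d\to\rho$, the minimum of $N^{-d}H_{\bb T_N^d}$ over measures with $k_N$ particles converges to the minimum of $h$ over translation invariant measures of density $\rho$. Weak limits of translation invariant minimizers attain the latter.
\end{itemize}
\end{proposition}

\subsection{Localization}

For a local function $F$ define
\[
\mc G(F):=\sup_\eta\sum_j\sum_{\eta'}|h_j(\eta,\eta')|\,\big[F(\eta')-F(\eta)\big]^2,
\]
where $\eta'$ agrees with $\eta$ outside $B+j$.

\begin{lemma}\label{l:loc}
Given a probability $\nu$ and $\alpha>0$, there are a random number $t$ and a random probability $\tilde\nu$ such that $\EE\tilde\nu=\nu$, $|F-t|\le\alpha$ $\tilde\nu$-a.s., $\EE h_j(\tilde\nu)\ge h_j(\nu)$ for each $j$, and
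\[
\sum_j\big[\EE h_j(\tilde\nu)-h_j(\nu)\big]\le 2\alpha^{-2}\mc G(F).
\]
\end{lemma}

\begin{proof}
For $t\in\alpha\bb Z$ set $\chi_t=\cos\big(\frac{\pi}{2\alpha}(F-t)\big)\one(|F-t|\le\alpha)$. The vector $\chi=(\chi_t)_t$ has norm one and is a $\frac\pi{2\alpha}$-Lipschitz function of $F$. Choose $t$ with probability $\nu(\chi_t^2)$ and let $\tilde\nu$ be proportional to $\chi_t^2\nu$. Then
\[
\EE h_j(\tilde\nu)-h_j(\nu)=\frac12\sum_{\sigma,\sigma'}|h_j(\sigma,\sigma')|
\int\|\chi(\sigma,\omega)-\chi(\sigma',\omega)\|^2\sqrt{d\nu_\sigma\, d\nu_{\sigma'}}(\omega).
\]
We conclude by bounding the geometric mean by the arithmetic mean.
\end{proof}

We refer to this operation as \emph{localizing $F$ with precision $\alpha$}, to $t$ as its \emph{outcome}, and to $2\alpha^{-2}\mc G(F)$ as its \emph{cost}. It can be repeated, each function being chosen according to the previous outcomes. The final measure is again denoted by $\tilde\nu$. For any deterministic $V$, the difference $\EE H_V(\tilde\nu)-H_V(\nu)$ is nonnegative and at most the expected total cost.

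\section{A criterion for first order transitions}

Let $h$ be a local form with $B=\{|j|\le4\}$. Let $\pi_+,\pi_-$ be two translation invariant product measures, and $\phi$ a local function with values in $[0,1]$ and translates $\phi_j$. We think of $\phi$ as being $1$ in the phase $+$ and $0$ in the phase $-$. Thus $\phi^+:=1-\phi$ and $\phi^-:=\phi$ measure the disagreement with the two phases.

For a finite $V\subset\bb Z^d$ set $d_j=\dist(j,V^c)$ and $V^\circ=\{j:d_j\ge5\}$. Define
\[
E_\pm(V):=\min\big\{H_V(\nu)\,:\,\nu=\nu'\otimes\pi_\pm,\ \ \nu'\text{ a probability on }\Sigma^{V^\circ}\big\}.
\]
Throughout, $p:=12d+8$.

\medskip\noindent
{\bf Condition $\mathbf{P(M)}$.}
\emph{Given an integer $M\ge2$, let $w=M^p$. Condition $P(M)$ holds if there is an integer $A\ge w$ with the following properties.
\begin{itemize}
\item[(i)] $h(\pi_\pm)\le A^{-4}$.
\item[(ii)] For every probability $\nu$,
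\[
h_j(\nu)\ge\nu\Big(\phi_j(1-\phi_j)+\sum_{a=1}^d|\phi_j-\phi_{j+e_a}|\Big).
\]
\item[(iii)] $\mc G\big(\sum_jt_j\phi_j\big)\le M\sum_jt_j^2$ for every finitely supported $(t_j)$.
\item[(iv)] For every finite $V$, every probability $\nu$ and both signs,
\[
E_\pm(V)\le H_V(\nu)+\sum_{j\in V:\,d_j\le w}\big[A\,h_j(\nu)+Mw^{-2}\big]
+M\sum_{j\in V:\,d_j\le20}\nu(\phi_j^\pm).
\]
\end{itemize}}

\begin{theorem}\label{t:main}
There is $M_0=M_0(d)$ such that, if Condition $P(M)$ holds for some $M\ge M_0$, then every ergodic ground state $\nu$ satisfies $\nu(\phi^+)\le1/M$ or $\nu(\phi^-)\le 1/M$.
\end{theorem}

Item (ii) is a Peierls condition, normalized so that an interface costs at least one per unit area. Item (iv) says that a measure of small energy, which agrees with a phase near the boundary, can be glued to the corresponding product measure at a cost of order $M/w$ per unit area. No bound on the norm of $h$ is required.

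We record three consequences of the definitions. If $V$ and $V'$ are disjoint and $\Lambda$ is a cube, then
\begin{equation}\label{sub}
\begin{gathered}
E_\pm(V\cup V')\le E_\pm(V)+E_\pm(V'),\\
E_\pm(V)\le A^{-4}|V|,\qquad E_\pm(\Lambda)\ge\ee|\Lambda|.
\end{gathered}
\end{equation}
For the first, take the product of the two minimizers and note that $h_j$ does not involve $V^\circ$ when $j\notin V$. The second follows from (i). For the third, tile $\bb Z^d$ with independent copies of the minimizer, average over translations and use convexity. Note also that $0\le\ee\le A^{-4}$ and that $h\ge0$.

\section{Proof of the criterion}

In this section $C$ and $c$ are positive constants depending only on $d$, and $M$ is large. Set
\begin{gather*}
\delta=M^{-p},\qquad\kappa=M^{-3d},\qquad\ell=2MA^2,\\
S=\ell^{d-1},\qquad J=\kappa^{(d-1)/d}S=M^3\kappa S .
\end{gather*}
We partition $\bb Z^d$ into cubes of side $\ell$, called \emph{blocks} and indexed by $i\in\bb Z^d$. A set $V$ of blocks is identified with its union, $\#V$ is the number of its blocks, and $\partial V$ consists of the blocks of $V$ adjacent to a block outside $V$.

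Let $m_i$ and $m_i^\pm$ be the averages of $\phi$ and $\phi^\pm$ over the block $i$. Let $N_i$ be the set of the $3^d$ blocks at distance at most one from $i$, let $\bar m_i$ be the average of $\phi$ over $N_i$, and put $y_i=\min\{\bar m_i,1-\bar m_i\}$. By (iii), localizing $\bar m_i$, or the average of $\phi$ over a cube of blocks, with precision at least $\kappa$ costs at most $2M\kappa^{-2}\ell^{-d}\le\delta$.

\subsection{Gluing and Peierls estimates for blocks}

The first lemma removes the factor $A$ from (iv).

\begin{lemma}\label{l:glue}
For every finite set of blocks $V$ and every probability $\nu$,
\[
E_\pm(V)\le H_V(\nu)+CM^2S\sum_{i\in\partial V}\big[\delta+\nu(m_i^\pm)\big].
\]
\end{lemma}

\begin{proof}
For an integer $r\ge0$ let $V_r=\{j\in V:d_j>r\}$. By \eqref{sub}, $E_\pm(V)\le E_\pm(V_r)+A^{-4}|V\setminus V_r|$. We apply (iv) to $V_r$ and average over $r$, with $\bb P(r\ge k)=e^{-k/\lambda}$ and $\lambda=2A^2$. For $n\le\lambda$,
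\[
\bb P(r<d_j)=1-e^{-d_j/\lambda},\qquad
\bb P(d_j-n\le r<d_j)\le\frac{2n}\lambda\,e^{-d_j/\lambda}.
\]
Since $2Aw\le\lambda$, the total coefficient of $h_j(\nu)$ is at most one. Hence
\[
E_\pm(V)\le H_V(\nu)+\frac{CM}{\lambda}\sum_{j\in V}e^{-d_j/\lambda}\big[\delta+\nu(\phi_j^\pm)\big].
\]
Recall that $\ell=M\lambda$. The blocks of $\partial V$ give the stated term. For $k\ge1$, at most $(2k+1)^d\#\partial V$ blocks of $V$ are at distance $k+1$ from the complement, and $d_j/\lambda\ge kM$ on them. All these blocks contribute at most $CM^2Se^{-M}\#\partial V$, and $e^{-M}\le\delta$.
\end{proof}

\begin{lemma}\label{l:peierls}
For every probability $\nu$ we have $H_{N_i}(\nu)\ge cS\,\nu(y_i)$. If $y_i\ge\kappa$ $\nu$-a.s., then $H_{N_i}(\nu)\ge cJ$.
\end{lemma}

\begin{proof}
Let $X$ be the sum, over the sites of $N_i$, of the functions on the right of (ii), and let $Y=(3\ell)^dy_i$. Put $\chi_j=\one(\phi_j\ge1/2)$. Inside the cube $N_i$ we have $\sum_j|\phi_j-\chi_j|\le2X$, and the number of nearest neighbor pairs on which $\chi$ is not constant is at most $CX$. Thus either $Y\le4X$, or both level sets of $\chi$ have at least $Y/2$ points. By the isoperimetric inequality in a cube, $X\ge c\min\{Y,Y^{(d-1)/d}\}$ whenever $Y>0$. Both claims follow, the second because $\kappa\ell\ge1$.
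\end{proof}

In particular every ground state satisfies
\begin{equation}\label{pure}
\nu(y_i)\le C\ell A^{-4}\le C\delta,\qquad \nu\big(m_i(1-m_i)\big)\le C\delta .
\end{equation}

\subsection{The two phases have the same energy}

In this subsection and in the next one, $\nu$ is a ground state and $L\ge3$ is an integer such that
\begin{equation}\label{hyp}
\nu(\phi^\pm)\ge\frac1M\,,\qquad \nu|m_0-m_i|\le3d\sqrt\delta\quad\text{for all }|i|\le L.
\end{equation}

\begin{lemma}\label{l:equal}
Assume \eqref{hyp}. If $V$ is a set of blocks contained in a cube of $L^d$ blocks, then
\[
\big|E_\pm(V)-\ee\ell^d\,\#V\big|\le CM^{-1}J\,\#\partial V .
\]
\end{lemma}

\begin{proof}
We treat the sign $+$ and suppose that $\emptyset\ne V\subset\{0,\dots,L-1\}^d$. Let $K=\lceil\delta^{-1/4}\rceil$. Take a cube $\Lambda$ made of $n^d$ cubes $\Lambda'$, each of side $KL$ blocks and with lowest corner $o(\Lambda')$. In each $\Lambda'$ localize the average $m'$ of $\phi$ with precision $1/(4M)$. Let $\mc P$ be the family of cubes whose outcome is at least $1/(2M)$.

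Since $\nu(m'\ge\frac3{4M})\ge\frac1{4M}$, we have $\EE\#\mc P\ge n^d/(4M)$. If $\Lambda'\in\mc P$, then $4Mm'\ge1$ $\tilde\nu$-a.s. Let $i$ be a block in $\Lambda'$ or adjacent to it. From $m_k(1-m_i)\le|m_k-m_i|+m_i(1-m_i)$, \eqref{pure}, \eqref{hyp} and the triangle inequality we get
\begin{equation}\label{sea}
\begin{split}
\EE\big[\one(\Lambda'\in\mc P)\,\tilde\nu(m_i^+)\big]&\le4M\,\nu\big(m'(1-m_i)\big)\\
&\le CMK\sqrt\delta\le CM\delta^{1/4}.
\end{split}
\end{equation}

Let $\Delta=\{0,\dots,(K-1)L-1\}^d$. For $z\in\Delta$ let $W_z$ be the union of the sets $V+z+o(\Lambda')\subset\Lambda'$ over $\Lambda'\in\mc P$. Put $R=CM^3S\delta^{1/4}\#\partial V$. Lemma~\ref{l:glue}, applied to each translate of $V$, and \eqref{sea} give
\[
\EE\#\mc P\cdot E_+(V)\le\EE H_{W_z}(\tilde\nu)+n^dR.
\]
For the opposite bound we use \eqref{sub}, and then Lemma~\ref{l:glue} for $\Lambda\setminus W_z$:
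\begin{align*}
\ee|\Lambda|&\le\EE\big[\#\mc P\cdot E_+(V)+E_+(\Lambda\setminus W_z)\big]\\
&\le\EE\#\mc P\cdot E_+(V)+\EE H_\Lambda(\tilde\nu)-\EE H_{W_z}(\tilde\nu)+n^dR+O(n^{d-1}).
\end{align*}
As $\EE H_\Lambda(\tilde\nu)\le\ee|\Lambda|+\delta n^d$, we obtain
\begin{equation}\label{two}
\big|\EE\#\mc P\cdot E_+(V)-\EE H_{W_z}(\tilde\nu)\big|\le2n^dR+O(n^{d-1}).
\end{equation}

It remains to average over $z$. We have
\[
\sum_{z\in\Delta}H_{W_z}=\sum_{i\in V}\sum_{\Lambda'\in\mc P}H_{\Delta+i+o(\Lambda')}.
\]
By Lemma~\ref{l:glue} and \eqref{sub}, the quantity $H_{\Delta+i+o(\Lambda')}(\tilde\nu)-\ee\ell^d\#\Delta+R'$ is nonnegative if $R'=CM^2S(KL)^{d-1}$. For fixed $i$, the expectation of its sum over \emph{all} the cubes $\Lambda'$ is at most $n^d(R'+\delta)$. The same bound therefore holds for the sum over $\mc P$. It follows that
\[
\Big|\frac1{\#\Delta}\sum_{z\in\Delta}\EE H_{W_z}(\tilde\nu)-\EE\#\mc P\cdot\ee\ell^d\#V\Big|
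\le\frac{2n^dR'\,\#V}{\#\Delta}\le Cn^dR,
\]
where we used $\#V\le L\,\#\partial V$. Combine this with \eqref{two}, divide by $\EE\#\mc P$ and let $n\to\infty$. The error is at most $CMR$, and $M^4\delta^{1/4}S=J/M$ by the choice of $p$.
\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{l:step}
Assume \eqref{hyp}. Then $\nu|m_0-m_{(L-1)e_a}|\le\sqrt\delta$ for $a=1,\dots,d$.
\end{lemma}

\begin{proof}
\emph{Step 1: exploration.} To \emph{test} a block $i$ means to localize $\bar m_i$ with precision $\kappa$. The block receives the color $-$ if the outcome is at most $2\kappa$, the color $+$ if it is at least $1-2\kappa$, and the color $0$ otherwise. After the test, almost surely, $y_i\ge\kappa$ if the color is $0$, while
\begin{equation}\label{col}
m_k^\pm\le3^dy_i\le3^{d+1}\kappa<\tfrac12\quad\text{for all }k\in N_i
\end{equation}
if the color is $\pm$. Thus blocks of colors $+$ and $-$ are never adjacent.

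Let $\Lambda$ be a cube of $L^d$ blocks. We test all the blocks of $\partial\Lambda$. Whenever a block receives the color $0$, we test all the untested blocks of $\Lambda$ within distance two from it. Let $X$ be the set of tested blocks, $\Gamma$ the set of those of color $0$, and $Z$ the set of blocks of $\Lambda$ within distance one from $\Gamma$. Every tested block adjacent to $\Lambda\setminus X$ lies outside $Z$ and has color $+$ or $-$.

\smallskip
\emph{Step 2: signs.} We show that the exploration can be arranged so that each connected component $O$ of $\Lambda\setminus X$ is adjacent to one color only.

For $d\ge2$ this is automatic. Regard the blocks as closed cubes in $\bb R^d$. The set $X$ is connected, hence so is the union $O'$ of the blocks of $\Lambda\setminus O$. If a cube is the union of two closed connected sets, their intersection is connected \cite[\S57]{K}. So $O\cap O'$ is connected. It is covered by the closed blocks of color $+$ and those of color $-$, which form disjoint closed sets. It therefore meets only one of them.

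For $d=1$, suppose that $O$ is an interval with, say, the color $+$ on its left and $-$ on its right. We find in $O$ a block of color $0$ at a cost independent of $\#O$. Set $z_i=\bar m_i$ on $O$, $z_i=1$ to the left of $O$ and $z_i=0$ to its right. Then $|z_i-z_{i+1}|\le\frac13+3\kappa$ a.s. Call two consecutive intervals of length $n$ a \emph{$\beta$-pair} if, almost surely, the average of $z$ is at least $\frac12-\beta$ on the left one and at most $\frac12+\beta$ on the right one. If $n\ge2\#O$ is a power of two, the intervals meeting at the left end of $O$ are a $0$-pair.

Given a $\beta$-pair of length $n\ge2$, localize the averages of $z$ on its four halves with precision $\alpha_n=n^{-1/4}/300$. One half of the left interval has outcome at least $\frac12-\beta-\alpha_n$, and one half of the right interval has outcome at most $\frac12+\beta+\alpha_n$. Among these two and the halves between them we find two consecutive ones with the same bounds. They form a $(\beta+2\alpha_n)$-pair of length $n/2$. By (iii) this step costs at most $CM/(n\ell\alpha_n^2)\le C\delta n^{-1/2}$.

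The sum of the $2\alpha_n$ over the powers of two is less than $1/20$. So at total cost $C\delta$ we reach a block with $0.45\le z_i\le0.9$ a.s. It belongs to $O$, and testing it gives the color $0$. We resume the exploration from this block, and repeat the procedure as long as some component has opposite colors at its ends. Each search adds a block to $\Gamma$.

\smallskip
In every dimension, the total cost is at most $C\delta(\#\partial\Lambda+\#\Gamma)$. Let $V_\pm$ consist of the blocks of $X\setminus Z$ of color $\pm$ and of the components of $\Lambda\setminus X$ adjacent to the color $\pm$. Then $\Lambda$ is the disjoint union of $V_+$, $V_-$ and $Z$, and $V_+$ is not adjacent to $V_-$. Each block of $\partial V_\pm$ is tested, has color $\pm$, and lies in $\partial\Lambda$ or is adjacent to $Z$.

\smallskip
\emph{Step 3: energy balance.} By Lemma~\ref{l:peierls},
\begin{equation}\label{b1}
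H_Z(\tilde\nu)\ge cJ\,\#(\Gamma\setminus\partial\Lambda).
\end{equation}
By Lemma~\ref{l:glue}, \eqref{col} and the identity $M^2\kappa S=J/M$,
\begin{multline}\label{b2}
H_{V_+}(\tilde\nu)+H_{V_-}(\tilde\nu)\ge E_+(V_+)+E_-(V_-)\\
-CM^{-1}J\,\#Z-CM^2S\sum_{i\in\partial\Lambda}\big[\delta+\tilde\nu(y_i)\big].
\end{multline}

Suppose that $\#V_-\le\#V_+$, the other case being symmetric. We claim that $\#\partial V_-\le C\#Z$. The isoperimetric inequality in $\Lambda$ gives $\#V_-\le CL\,\#Z$. A row of $\Lambda$ parallel to an axis which meets $V_-$ either meets $Z$ or is contained in $V_-$. In each direction there are at most $\#Z$ rows of the first kind and $\#V_-/L$ of the second. This bounds $\#(V_-\cap\partial\Lambda)$, and the other blocks of $\partial V_-$ are adjacent to $Z$.

By the claim and Lemma~\ref{l:equal}, $E_-(V_-)\ge E_+(V_-)-CM^{-1}J\#Z$. By \eqref{sub}, $E_+(V_+)+E_+(V_-)\ge\ee|\Lambda|-\delta S\#Z$. Therefore
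\begin{equation}\label{b3}
E_+(V_+)+E_-(V_-)\ge\ee|\Lambda|-CM^{-1}J\,\#Z .
\end{equation}

On the other hand, since $\nu$ is a ground state,
\[
\EE H_\Lambda(\tilde\nu)\le\ee|\Lambda|+C\delta\,\EE(\#\partial\Lambda+\#\Gamma).
\]
We add \eqref{b1} and \eqref{b2}, insert \eqref{b3} and take expectations. Note that $\#Z\le3^d\#\Gamma$ and that, by \eqref{pure}, $\EE\tilde\nu(y_i)\le C\delta$ and $\EE\#(\Gamma\cap\partial\Lambda)\le C\kappa^{-1}\delta L^{d-1}$. For $M$ large the errors proportional to $\#\Gamma$ are absorbed by \eqref{b1}, and we find
\[
\EE\#Z\le C\kappa^{-1}\delta\,L^{d-1}.
\]

\smallskip
\emph{Step 4: conclusion.} Consider the $L^{d-1}$ rows of $\Lambda$ parallel to $e_a$. If a row does not meet $Z$, its end blocks $i,i'$ have the same color $\pm$, and then $|m_i-m_{i'}|\le3^d(y_i+y_{i'})$ $\tilde\nu$-a.s. Averaging over the rows,
\[
\nu|m_0-m_{(L-1)e_a}|\le L^{1-d}\,\EE\#Z+C\delta\le C\kappa^{-1}\delta\le\sqrt\delta.\qedhere
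\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that an ergodic ground state has $\nu(\phi^\pm)>1/M$ for both signs. We prove by induction on $k\ge1$ that $\nu|m_0-m_{ke_a}|\le\sqrt\delta$ for all $a$. For $k=1$ this follows from $|m_0-m_{e_a}|\le3^dy_0$ and \eqref{pure}. If it holds up to $k=L-2\ge1$, then \eqref{hyp} holds by the triangle inequality, because $L\le3(L-2)$. Lemma~\ref{l:step} gives the case $k=L-1$.

Hence $\nu|m_0-m_i|\le d\sqrt\delta$ for all $i$. Averaging over $i$, the ergodic theorem yields $\nu|m_0-\nu(\phi)|\le d\sqrt\delta$. Together with \eqref{pure} this gives $\min_\pm\nu(\phi^\pm)\le C\sqrt\delta<1/M$, a contradiction.
\end{proof}

In the applications a site of the criterion is a cube of the original lattice, called a \emph{cell}. We will use the following observation. Averaging over translations does not increase a sum of local forms over a cell. So an ergodic ground state of the original model is a ground state for the lattice of cells, and by Proposition~\ref{p:tl} the same holds for its ergodic components with respect to that lattice. By the ergodic theorem, the average of a local function over a cell has the same mean in almost all these components as in the original state.

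\section{The activity of softened kinetically constrained models}

Here $\eta\in\{0,1\}^{\bb Z^d}$, and $\eta_x=1$ denotes an excitation. Fix $q\in(0,1)$ and let $\pi=\pi_q$. The \emph{constraint} is a local function $c\ge0$, not identically zero and independent of $\eta_0$. We write $c_x=\tau_xc$ and call a flip at $x$ \emph{legal} if $c_x>0$. Our assumptions are:
\begin{itemize}
\item[(K1)] $c$ is increasing and vanishes on the empty configuration;
\item[(K2)] if $c_0(\eta)>0$ then, for each $a=1,\dots,d$, a finite sequence of legal flips $0\to1$ leads from $\eta$ to a configuration with $c_{e_a}>0$.
\end{itemize}
Let $c'$ be any strictly positive local function independent of $\eta_0$. In the \emph{softened} model the spin at $x$ flips at rate
\[
r^\epsilon_x=(c_x+\epsilon c_x')\,\big[q(1-\eta_x)+(1-q)\eta_x\big],\qquad\epsilon>0.
\]
On $\bb T^d_N$ this chain is irreducible and reversible for $\pi$. The total mass $\|Q_T\|$ is the number of flips per unit time, and we set
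\[
\psi_\epsilon(s):=\lim_{N\to\infty}\lim_{T\to\infty}\frac1{N^dT}\log\bb E\,e^{-sT\|Q_T\|}.
\]
Thus $-\psi_\epsilon'(s)$ is the activity at bias $s$.

For a measure $\nu=f^2\pi$ on a finite set of sites, with $f\ge0$, let $\mc D_x(\nu)=\pi(c_x\Var_xf)$ and $\mc D'_x(\nu)=\pi(c'_x\Var_xf)$. Here $\Var_x$ is the variance in $\eta_x$ with the other spins fixed. These are local forms. Define
\begin{gather*}
k_0:=2q(1-q)\,\pi(c),\\
\Theta:=\min\{\mc D_0'(\nu):\nu\text{ translation invariant},\ \nu(c)=0\}.
\end{gather*}
The first is the equilibrium activity of the hard model. The second is positive, since $\mc D'_0(\nu)=0$ forces $\nu=\pi$.

\begin{theorem}\label{t:kcm}
Assume (K1) and (K2). The convex function $\psi_\epsilon$ is well defined, and for small $\epsilon$ it is not differentiable at a point $s_*=s_*(\epsilon)>0$. As $\epsilon\downarrow0$,
\[
\frac{s_*}{\epsilon}\to\frac{\Theta}{k_0},\qquad-\psi_\epsilon'(s_*-)\to k_0,\qquad-\psi_\epsilon'(s_*+)\to0 .
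\]
\end{theorem}

{\bf Comment 1.} As $N\to\infty$, the rate function of $N^{-d}\|Q_T\|$ divided by $N^d$ converges on $(0,\infty)$ to the Legendre transform $k\mapsto\sup_s\{-sk-\psi_\epsilon(s)\}$. By the theorem this limit is exactly affine, with slope $-s_*<0$, on an interval that tends to $(0,k_0)$.

\medskip
{\bf Comment 2.} Neither $q$ nor $1-q$ needs to be small, and the blocked configurations may have positive entropy. In that case the inactive phase is a strongly interacting system for every $\epsilon$, see Section~\ref{s:ex}.

\medskip
In the rest of this section the constants $C$ depend on $d,q,c,c'$. Let $B_R=\{|z|\le R\}$ contain the sites on which $c$ and $c'$ depend.

\begin{lemma}\label{l:path}
Let $b$ be large and $y-x\in[b,4b]^d$. For every $\nu=f^2\pi$,
\[
\pi\big(\one(c_x>0)\Var_yf\big)\le b^C\sum_z\mc D_z(\nu),
\]
where $z$ ranges over the sites within distance $C$ of the segment from $x$ to $y$.
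\end{lemma}

\begin{proof}
Put $G(x,y)=\pi\big(\one(c_x>0)\Var_{y+B_R}f\big)$.

First let $y-x\in[3R,33R]^d$ and $y'\in y+B_R$. Take $\eta$ with $c_x(\eta)>0$ and $\eta_{y'}=0$. Iterating (K2), we reach a configuration with $c_{y'}>0$ by legal flips $0\to1$. By (K1) these flips can be chosen as a function of the restriction of $\eta$ to $x+B_R$, omitting the sites that are already excited. Hence they are bounded in number and in range. Stop as soon as $c_{y'}>0$, flip $y'$, and undo the previous flips in reverse order, which is legal by (K1). This path joins $\eta$ to the configuration flipped at $y'$. The Cauchy--Schwarz inequality along the path and the subadditivity of the variance give $G(x,y)\le C\sum_{|z-x|\le C}\mc D_z(\nu)$.

Next, if $x+B_R$, $y+B_R$ and $z+B_R$ are disjoint, then
\begin{equation}\label{bis}
G(x,z)\le C\,\big[G(x,y)+G(y,z)\big].
\end{equation}
Indeed, to change the spins in $z+B_R$ we may change those in $y+B_R$ so that $c_y>0$, make the required change, and restore the spins in $y+B_R$. This does not affect $c_x$, and Cauchy--Schwarz gives \eqref{bis}.

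Finally choose $2^n\in(\frac b{8R},\frac b{4R}]$ and set $x_m=x+\lfloor m2^{-n}(y-x)\rfloor$. The increments of $(x_m)$ lie in $[3R,33R]^d$. Applying \eqref{bis} on $n$ dyadic levels, $G(x,y)\le C^n\sum_mG(x_{m-1},x_m)$, and $C^n\le b^C$.
\end{proof}

For $u\ge0$ consider the local form $\mc D_0+\epsilon\mc D'_0+u\,r_0^\epsilon$.

\begin{lemma}\label{l:kcm}
For each $\gamma>0$, if $\epsilon$ and $u$ are small enough, every ergodic ground state of this form is either \emph{active}, i.e.\ $|\nu(r_0^\epsilon)-k_0|\le\gamma$, or \emph{inactive}, i.e.\ $\nu(r_0^\epsilon)+\nu(c)\le\gamma$.
\end{lemma}

\begin{proof}
Take cells $C_j$ of large side $b$. Let $\mathsf E_j$ be the sum of the translates of the form over $C_j$, and let
\[
\phi_j=\one(c_x>0\text{ for some }x\in C_j),\qquad\pi_+=\pi,\qquad\pi_-=\pi_0 .
\]
Whatever the spins outside $C_j$, the conditional $\pi$-probability of $\phi_j=0$ is at most $p_b=e^{-b^d/C}$. In checking (ii) and (iv) we may replace $\nu$ by its marginal $f^2\pi$ on a large finite set.

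Write $j'=j-(2,\dots,2)$ and let $k\in\{j,j+e_1,\dots,j+e_d\}$. The function $\phi_{j'}$ does not depend on the spins in $C_k$. By Lemma~\ref{l:path},
\[
\pi\big(\phi_{j'}\Var_{C_k}f\big)\le b^C\sum_{|i-j|\le3}\mathsf E_i(\nu).
\]
Comparing $f$ with its average over the spins in $C_k$, we also have
\[
\nu\big(\phi_{j'}(1-\phi_k)\big)\le2\pi\big(\phi_{j'}\Var_{C_k}f\big)+2p_b.
\]
This controls only interfaces with one orientation. Since $|\phi_k-\phi_{j'}|=2\phi_{j'}(1-\phi_k)+\phi_k-\phi_{j'}$, we obtain both by adding a discrete gradient. Define
\[
h_j:=K\sum_{|i-j|\le3}\mathsf E_i+d\sum_{k\in\{j,\,j+e_1,\dots,\,j+e_d\}}\big(\phi_k-\phi_{j'}+4p_b\big),
\]
with $K$ a sufficiently large power of $b$. The ground states of $h$ are those of $\mathsf E$, and
\begin{equation}\label{k1}
h_j(\nu)\ge\sum_a\nu|\phi_j-\phi_{j+e_a}|+\pi\big(\phi_{j'}\Var_{C_j}f\big).
\end{equation}
This gives (ii). It also gives
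\begin{equation}\label{k2}
\pi\big(\Var_{C_j}f\big)\le h_j(\nu)+\nu(\phi^+_{j'}).
\end{equation}
We have $\|h\|\le b^C$, so (iii) holds with $M=b^C$. Moreover
\begin{equation}\label{k3}
h(\pi_\pm)\le b^C(\epsilon+u+p_b).
\end{equation}

To prove (iv), let $\nu'$ be the product of the marginal of $\nu$ on $V^\circ$ and of $\pi_\pm$ outside $V^\circ$. For $d_j\ge9$ we have $h_j(\nu')\le h_j(\nu)$. Let $d_j\le8$.

For the sign $-$ we bound $h_j$ by its diagonal part:
\[
h_j(\nu')\le b^C\Big[\epsilon+u+p_b+\sum_{|k-j|\le3}\nu'(\phi_k)\Big].
\]
By (K1), $\nu'(\phi_k)\le\nu(\phi^-_k)$, and $\nu'(\phi_k)=0$ if $k\notin V$.

For the sign $+$ note that the matrix $h$ is positive semidefinite, being nonnegative on nonnegative vectors and having nonpositive off-diagonal entries. Write $\nu'=f'^2\pi$, and split $f'$ into its average over the cells of $B+j$ and the remainder. Then
\[
h_j(\nu')\le2h(\pi)+2\|h\|\sum_{k\in(B+j)\cap V^\circ}\pi\big(\Var_{C_k}f'\big).
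\]
Each term of the sum is at most $\pi(\Var_{C_k}f)$, to which we apply \eqref{k2}. The cells $k$ and $k'$ that occur are in $V$, within distance $14$ of its complement.

Now let $M$ be a sufficiently large fixed power of $b$, and $A=w=M^p$. Since $p_b$ is exponentially small, \eqref{k3} is at most $A^{-4}$ for $b$ large and then $\epsilon,u$ small. With the above bounds this proves (i) and (iv), and Theorem~\ref{t:main} applies.

If $\nu(\phi^-)\le1/M$, the cell averages of $\nu(c_x)$ and $\nu(r_x^\epsilon)$ are at most $C(M^{-1}+\epsilon)$. If $\nu(\phi^+)\le1/M$, then \eqref{k2} and $\ee\le A^{-4}$ show that the marginal of $\nu$ on a cell is within $CM^{-1/2}$ of $\pi$ in total variation. The cell average of $\nu(r_x^\epsilon)$ is then within $C(M^{-1/2}+b^{-1}+\epsilon)$ of $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kcm}]
Let $\ee(u)$ be the minimal energy of $\mc D_0+\epsilon\mc D'_0+u\,r_0^\epsilon$. By \eqref{var} and Proposition~\ref{p:tl},
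\[
\psi_\epsilon(s)=-e^{-s}\,\ee(u),\qquad u=e^s-1 .
\]
The function $\ee$ is concave. By compactness and lower semicontinuity, its one-sided derivatives are the largest and the smallest value of $\nu(r_0^\epsilon)$ over the ground states. These values are attained at ergodic ground states.

Fix a small $\gamma>0$. Let $\Theta_\gamma$ be defined as $\Theta$, with the constraint $\nu(c)\le\gamma$. By lower semicontinuity $\Theta_\gamma\to\Theta$ as $\gamma\downarrow0$. Using as trial states $\pi$ and a minimizer for $\Theta$, we get for small $\epsilon$
\[
0\le\ee(u)\le\min\big\{u(k_0+\gamma),\ \epsilon\Theta+u\gamma\big\}.
\]
An inactive state has energy at least $\epsilon\Theta_\gamma$, and an active one at least $u(k_0-\gamma)$. So, in the range of Lemma~\ref{l:kcm}, all ergodic ground states are active for $u<\epsilon\Theta_\gamma/(k_0+\gamma)$, and all are inactive for $u>\epsilon\Theta/(k_0-2\gamma)$.

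The one-sided derivatives of $\ee$ are monotone and, by Lemma~\ref{l:kcm}, take values in $[0,\gamma]\cup[k_0-\gamma,k_0+\gamma]$. Hence they jump from the second interval to the first at a single point $u_*$ between these two thresholds. Put $s_*=\log(1+u_*)$. Since $-\psi'_\epsilon(s)=\ee'(u)-e^{-s}\ee(u)$ and $\ee(u_*)=O(\epsilon)$, the theorem follows by letting $\epsilon$ and then $\gamma$ tend to zero.
\end{proof}

\section{Phase separation in biased exclusion processes}

We now consider an exclusion process with speed change. The occupation variables at the ends of the bond $b=(x,x+e_a)$ are exchanged at rate $\tau_xc_a$, and $\eta^b$ is the resulting configuration. Each $c_a$ is a strictly positive local function, invariant under the exchange of $\eta_0$ and $\eta_{e_a}$. The measures $\pi_\rho$ are reversible. No gradient condition is assumed.

Let $f,g_1,\dots,g_d$ be local functions, with $g_a$ invariant under the same exchange. Let $g$ assign the weight $\tau_xg_a$ to a jump across $(x,x+e_a)$. The observable and its equilibrium mean per site are
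\begin{gather*}
\mc A_T=\Big\langle\mu_T,\sum_x\tau_xf\Big\rangle+\langle Q_T,g\rangle,\\
\bar{\mc A}(\rho)=\pi_\rho\Big(f+\sum_ac_ag_a\one(\eta_0\ne\eta_{e_a})\Big).
\end{gather*}
For the process on $\bb T_N^d$ with $k_N$ particles, where $k_N/N^d\to\rho$, we set
\[
\psi_s(\rho):=\lim_{N\to\infty}\lim_{T\to\infty}\frac1{N^dT}\log\bb E\,e^{sT\mc A_T}.
\]
By \eqref{var} and Proposition~\ref{p:tl} the limit exists and is concave in $\rho$. Changing the sign of $(f,g)$ if necessary, we may take $s>0$.

\begin{theorem}\label{t:gas}
Assume that there is an affine function $\mathfrak t\ge\bar{\mc A}$ on $[0,1]$ which equals $\bar{\mc A}$ at exactly two points $\rho_-<\rho_+$. For each $0<\gamma<(\rho_+-\rho_-)/2$ there is $s_0>0$ such that the following holds for $0<s<s_0$.
\begin{itemize}
\item[(i)] The function $\psi_s$ is affine on $[\rho_-+\gamma,\rho_+-\gamma]$.
\item[(ii)] For $\rho$ in this interval, every weak limit as $N\to\infty$ of the biased steady states is a mixture of ergodic measures whose densities are within $\gamma/2$ of $\rho_-$ or of $\rho_+$. Both kinds have positive weight.
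\end{itemize}
\end{theorem}

{\bf Comment 3.} The convergence of $\psi_s/s$ to $\mathfrak t$ on $[\rho_-,\rho_+]$ as $s\downarrow0$ is a simple consequence of local equilibrium. It would be compatible with domains of a finite size diverging as $s\downarrow0$. The theorem excludes this possibility.

\medskip
Set $W=\mathfrak t-\bar{\mc A}$ and $v=\mathfrak t(\eta_0)-f-\sum_ac_ag_a\one(\eta_0\ne\eta_{e_a})$, so that $\pi_\rho(v)=W(\rho)\ge0$. Let $I_b$ be the local form given in finite volume by
\[
I_b(\nu)=\sum_\eta\big(\sqrt{\nu(\eta^b)}-\sqrt{\nu(\eta)}\big)^2.
\]
Let $\mc D^s$ be the sum over the bonds $(0,e_a)$ of the same expressions with the weights $\frac12c_ae^{sg_a}$ inserted. Take $\xi=\lfloor s^{-1/2}\rfloor$ and $\beta\in\bb R$. If we add $s\,\mathfrak t(\eta_0)+s\beta\eta_0$ to the local form given by \eqref{var}, we obtain
\begin{equation}\label{form}
\mc D^s+\xi^{-2}\big(v+o(1)\big).
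\end{equation}
Here and below $o(1)$ vanishes as $(s,\beta)\to0$, uniformly in configurations and measures. In \eqref{form} it is a local function. The constants $C,c$ depend only on $d$, $c_a$, $f$, $g_a$ and the local functions involved.

\begin{lemma}\label{l:le}
Let $\Lambda$ be a cube of side $n$, let $\mathsf p$ be a probability on $\Lambda$ bounded by $C_0n^{-d}$, and put $\rho^{\mathsf p}=\sum_y\mathsf p(y)\eta_y$. For every local function $u$, with $\bar u(\rho)=\pi_\rho(u)$, and every probability $\nu$,
\[
\frac1{n^d}\sum_{x\in\Lambda}\big|\nu(\tau_xu)-\nu\big(\bar u(\rho^{\mathsf p})\big)\big|
\le C\Big(n^{2-d}\sum_{b\subset\Lambda}I_b(\nu)\Big)^{1/2}+\frac Cn\,,
\]
where $C$ depends also on $C_0$.
\end{lemma}

\begin{proof}
We may assume that $u=\eta_{z_1}\cdots\eta_{z_k}$ with distinct sites. Then $\bar u(\rho^{\mathsf p})$ is the mean of $\eta_{y_1}\cdots\eta_{y_k}$ over independent $y_i$ of law $\mathsf p$. Choose $x$ uniformly in $\Lambda$. Outside an event of probability $C/n$, the sites $x+z_i$ and $y_i$ are distinct and in $\Lambda$. In that case the expectations of the two monomials differ by at most $\sum_iI_{(x+z_i,y_i)}(\nu)^{1/2}$, because the Hellinger distance dominates the total variation.

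A transposition of two sites is a product of transpositions along a path joining them, each used at most twice. By the triangle inequality, $I_{(x,y)}^{1/2}\le2\sum_bI_b^{1/2}$, the sum being over the path. Use paths that change one coordinate after the other. A given bond is then used with probability at most $Cn^{1-d}$, and Cauchy--Schwarz concludes the proof.
\end{proof}

\begin{lemma}\label{l:gas}
For each $\gamma>0$, if $s$ and $|\beta|$ are small enough, every ergodic ground state of \eqref{form} has density within $\gamma/2$ of $\rho_-$ or of $\rho_+$.
\end{lemma}

\begin{proof}
Take cells $C_j$ of side $\xi$. Let $\mathsf E_j$ be $\xi^{2-d}$ times the sum of the translates of \eqref{form} over $C_j$, and set
\[
\mc I_j=\xi^{2-d}\sum_{x\in C_j}\sum_aI_{(x,x+e_a)},\qquad\mc V_j=\xi^{-d}\sum_{x\in C_j}\tau_xv .
\]
Then $c\,\mc I_j+\mc V_j-o(1)\le\mathsf E_j\le C\mc I_j+\mc V_j+o(1)$. A hat denotes the sum over the $3^d$ cells within distance one from $j$.

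Fix a probability $\mathsf p$ on $C_0$ such that $\mathsf p\le C\xi^{-d}$ and $|\mathsf p(x)-\mathsf p(x+e_a)|\le C\xi^{-d-1}$ for all $x\in\bb Z^d$. Let $\rho_j$ be the translate of $\rho^{\mathsf p}$ to $C_j$. An exchange changes $\rho_j$ by at most $C\xi^{-d-1}$. Hence, with respect to the forms $\mathsf E_j$, localizing $\rho_j$ with any fixed precision costs $o(1)$.

Let $\alpha_0=(\rho_+-\rho_-)/10$. We take $\pi_\pm=\pi_{\rho_\pm}$ and $\phi_j=G(\rho_j)$, where $G:[0,1]\to[0,1]$ is Lipschitz, vanishes up to $\rho_-+3\alpha_0$ and equals one from $\rho_+-3\alpha_0$ on. We verify Condition $P(M)$ for
\[
h_j:=K\hat{\mathsf E}_j+\tfrac12A^{-4}.
\]
The constant $K\ge1$ is chosen first, then $M$, then $A$, and finally $s$ and $\beta$. The constants $C,c$ do not depend on $M$ and $A$. Item (i) holds because $\mathsf E_j(\pi_\pm)=o(1)$. Item (iii) follows from the bound on the change of $\rho_j$.

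\smallskip
\emph{Item (ii).} Apply Lemma~\ref{l:le} in subcubes of $C_j$ of side $\lfloor\sqrt\xi\rfloor$, which cover all but a fraction $o(1)$ of the cell. Since $W\ge0$, this gives $\mc V_j\ge-o(1)(1+\mc I_j)$, and so
\begin{equation}\label{g1}
\mathsf E_j\ge c\,\mc I_j-o(1).
\end{equation}
Apply the lemma next to $u=v$ in $C_j$, and to $u=\eta_0$ in the union of the $3^d$ cells around $j$. With \eqref{g1} we get
\begin{equation}\label{g2}
\nu\big(W(\rho_j)\big)+\sum_a\big|\nu(\rho_j)-\nu(\rho_{j+e_a})\big|\le C\big[\hat{\mathsf E}_j(\nu)\big]_+^{1/2}+o(1),
\end{equation}
where we used that the left hand side is bounded.

Let $\Phi$ be the function on the right of (ii). Localize $\rho_j$ and the $\rho_{j+e_a}$ with precision $\alpha_0/4$. If $\tilde\nu(\Phi)>0$, then either $\dist(\rho_j,\{\rho_\pm\})>\alpha_0$ $\tilde\nu$-a.s., or $|\tilde\nu(\rho_j)-\tilde\nu(\rho_{j+e_a})|\ge\alpha_0$ for some $a$. Indeed, otherwise all these densities would be a.s.\ within $3\alpha_0$ of the same $\rho_\pm$. In both cases \eqref{g2} gives $\hat{\mathsf E}_j(\tilde\nu)\ge c$. Together with \eqref{g1}, this shows that $\hat{\mathsf E}_j(\tilde\nu)\ge c\,\tilde\nu(\Phi)-o(1)$ for every outcome. Taking expectations proves (ii) for a suitable $K$. Note that also $h_j\ge c\,\hat{\mc I}_j$, by \eqref{g1}.

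\smallskip
\emph{Item (iv).} We treat the sign $+$. Let $\alpha>0$ be small, depending on $w$. Localize $\rho_j$ with precision $\alpha$ for all $j\in V$ with $d_j\le w$. The cost is $o(1)$ per cell and, even after multiplication by $1+A$, is absorbed by the term $Mw^{-2}$. So we may assume that under $\nu$ each of these $\rho_j$ is a.s.\ within $\alpha$ of a number $t_j$.

Define an angle for each cell. Put $\theta_j=\pi/2$ if $d_j\le12$, which includes the cells outside $V$. If $12<d_j\le w$ and $t_j$ is closer to $\rho_+$ than to $\rho_-$, put
\[
\theta_j=\frac\pi2\Big[1-\frac{2(d_j-12)}{w}\Big]_+ .
\]
In all other cases put $\theta_j=0$. For a site $x$ let $\theta(x)$ be the average, over $|y-x|\le\xi$, of the angle of the cell containing $y$. Let $\nu'$ be obtained from $\nu$ by resampling each $\eta_x$ from the Bernoulli law of parameter $\rho_+$, independently and with probability $\sin^2\theta(x)$. This measure is admissible in the definition of $E_+(V)$.

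For a bond $b=(x,y)$ we have
\begin{equation}\label{noise}
I_b(\nu')^{1/2}\le I_b(\nu)^{1/2}+2|\theta(x)-\theta(y)|.
\end{equation}
Indeed, if $\theta(x)=\theta(y)$, the resampling commutes with the exchange and cannot increase $I_b$. Changing $\theta(y)$ to $\theta(x)$ moves $\nu'$ by at most $|\theta(x)-\theta(y)|$ in the Hellinger distance, since this is true for the coin at $y$.

If $d_j\le9$, then $h_j(\nu')=h(\pi_+)\le w^{-2}$. If $d_j\ge15+w/2$, no spin involved in $h_j$ is resampled and $h_j(\nu')\le h_j(\nu)$. For the remaining $j$, let $U_j$ be the set of cells within distance three from $j$. They lie in $V$ and have $d_k\le w$. By \eqref{noise},
\begin{equation}\label{g3}
\hat{\mc I}_j(\nu')\le2\hat{\mc I}_j(\nu)+C\max_{k,k'\in U_j}|\theta_k-\theta_{k'}|^2 .
\end{equation}
In particular $h_j(\nu')\le C\big(h_j(\nu)+1\big)$. If $h_k(\nu)>\alpha^2$ for some $k\in U_j$, we deduce that
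\[
h_j(\nu')\le C\alpha^{-2}\sum_{k\in U_j}h_k(\nu).
\]

Suppose instead that $h_k(\nu)\le\alpha^2$ for all $k\in U_j$. By \eqref{g2}, all the $\rho_k$ with $k\in U_j$ are then a.s.\ within $\omega(\alpha)$ of the same point $\rho_\pm$, where $\omega(\alpha)\to0$ as $\alpha\to0$.

If this point is $\rho_-$ and $d_j\ge16$, the angles vanish on $U_j$ and $h_j(\nu')\le h_j(\nu)$. If it is $\rho_-$ and $d_j\le15$, then $h_j(\nu')\le C=C\nu(\phi_j^+)$.

If it is $\rho_+$, then \eqref{g3} gives $\hat{\mc I}_j(\nu')\le C(\alpha^2+w^{-2})$. Expand $v$ in the monomials $\prod_z(\eta_z-\rho_+)$. The constant term is $W(\rho_+)=0$, and the resampling multiplies the expectation of each monomial by a number in $[0,1]$. Lemma~\ref{l:le}, applied to $\nu$ and to each monomial, gives $\hat{\mc V}_j(\nu')\le C(\omega(\alpha)+\alpha)+o(1)$. For $\alpha$ small enough we conclude that $h_j(\nu')\le Cw^{-2}$.

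Summing over $j\in V$ proves (iv) for every large $M$, with $A\ge\max\{w,C\alpha^{-2}\}$.

\smallskip
Theorem~\ref{t:main} now applies. For a ground state that is ergodic for the lattice of cells, $\nu(\phi^\pm)\le1/M$ for one of the signs, and $h_j(\nu)\le A^{-4}$. By \eqref{g2}, $\nu(W(\rho_j))\le CA^{-2}+o(1)$. By Lemma~\ref{l:le}, the cell average of $\nu(\eta_x)$ is within $CA^{-2}+o(1)$ of $\nu(\rho_j)$. For $M$ large this average is therefore within $\gamma/2$ of $\rho_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gas}]
The convex function $\Psi_s=\mathfrak t-\psi_s/s$ is $1/s$ times the minimal energy of \eqref{form}, with $\beta=0$, at given density. By \eqref{g1}, $\Psi_s\ge-o(1)$. Using mixtures of $\pi_{\rho_-}$ and $\pi_{\rho_+}$ as trial states, $\Psi_s\le o(1)$ on $[\rho_-,\rho_+]$. Hence the subgradients of $\Psi_s$ tend to zero uniformly on $[\rho_-+\gamma,\rho_+-\gamma]$.

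Fix $\rho$ in this interval and let $-\beta$ be a subgradient at $\rho$. Every minimizer at density $\rho$ is a ground state of \eqref{form} for this value of $\beta$. By Proposition~\ref{p:tl} this applies to the weak limits of the biased steady states, and to their ergodic components. Lemma~\ref{l:gas} shows that the densities of the components are within $\gamma/2$ of $\rho_-$ or $\rho_+$. As their mean is $\rho$, both kinds occur. This proves (ii).

At the density of any ground state, $\Psi_s$ touches its supporting line of slope $-\beta$. It therefore touches this line at a point below $\rho_-+\gamma$ and at a point above $\rho_+-\gamma$. Convexity gives (i).
\end{proof}

\section{Examples}\label{s:ex}

\subsection{The East and Fredrickson--Andersen models}

The East constraint is $c=\max_a\eta_{-e_a}$, and the one spin facilitated constraint is $c=\max_{a,\pm}\eta_{\pm e_a}$. The maxima can be replaced by sums. Assumption (K2) holds because an excitation at the origin makes each $c_{e_a}$ positive. The only translation invariant measure with $\nu(c)=0$ is $\pi_0$. For $c'=1$ we get $\Theta=q$, and Theorem~\ref{t:kcm} gives
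\[
s_*=\frac{\epsilon}{2(1-q)\,\pi(c)}\,\big(1+o(1)\big).
\]
For the East chain $\pi(c)=q$, and this agrees to first order with the self-dual point of \cite{EJ}.

\subsection{Facilitation by two excitations}

Let $d=1$, $c=\eta_{-1}\eta_{-2}$ and $c'=1$. If $c_0>0$, a legal flip at the origin gives $c_1>0$, so Theorem~\ref{t:kcm} applies with $k_0=2q^3(1-q)$. Every configuration without adjacent excitations is blocked. The constant $\Theta$ is the ground state energy per site of independent spin flips restricted to such configurations. This is an interacting chain with no small parameter, and the proof uses no information about it.

\subsection{Simple exclusion with a local observable}

Take $c_a=1$, $g_a=0$, any $0\le\rho_-<\rho_+\le1$, and
\[
f=-(\eta_0-\rho_-)(\eta_{e_1}-\rho_-)(\eta_{2e_1}-\rho_+)(\eta_{3e_1}-\rho_+).
\]
Then $\bar{\mc A}(\rho)=-(\rho-\rho_-)^2(\rho-\rho_+)^2$ and Theorem~\ref{t:gas} applies with $\mathfrak t=0$. Thus a small bias makes the symmetric simple exclusion process separate into phases with densities close to any two prescribed values.

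\subsection{The activity of an exclusion process with speed change}

Take $f=0$ and $g_a=1$, so that $\mc A_T=\|Q_T\|$, and let
\[
c_a=1+8\cdot\one(\eta_{-e_a}=\eta_{2e_a}=\eta_{3e_a}).
\]
With $m=2\rho-1$ we find $\bar{\mc A}=\frac{3d}2(1-m^2)(1+2m^2)$, which is maximal exactly at $\rho=1/4$ and $\rho=3/4$. A small fixed bias towards high activity therefore produces coexistence of two phases with densities close to $1/4$ and $3/4$.

\appendix

\section{The thermodynamic limit}

\begin{proof}[Proof of Proposition~\ref{p:tl}]
(i) Let $\nu=\int\nu^\alpha P(d\alpha)$ be the ergodic decomposition. The component $\alpha$ is determined by the spatial averages of local functions, so it is a function of the spins outside $B$. The measures $\nu_\sigma=\int\nu^\alpha_\sigma P(d\alpha)$ are therefore disintegrated along the same function for all $\sigma$. Consequently the density of $\nu_\sigma$ with respect to $\sum_{\sigma'}\nu_{\sigma'}$ is, for almost every $\alpha$, a version of the corresponding density for $\nu^\alpha$. It follows that $h(\nu)=\int h(\nu^\alpha)P(d\alpha)$, which implies (i).

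(ii) and (iii). By convexity there is a translation invariant minimizer $\nu_N$ on the torus. Any weak limit $\nu$ is translation invariant and, in case (iii), has density $\rho$. Passing to finite marginals gives $h(\nu)\le\liminf h(\nu_N)$ along the subsequence. This is the lower bound.

For the upper bound let $\nu$ be translation invariant. Fill the torus with independent copies of its marginal on a cube of side $n$, and with an arbitrary configuration on the remaining sites. Each form supported in one cube is at most $h(\nu)$. The other forms are bounded and make up a fraction $O(1/n+n/N)$ of the total. Letting $N$ and then $n$ diverge proves (ii).

In case (iii), the sum of the forms supported in a cube is the average of its values on the measures conditioned on the number of particles in the cube. Use these conditioned measures, with frequencies converging to the corresponding probabilities. Then adjust the total number of particles by giving deterministic configurations to $o(N^d)$ cubes. The same upper bound follows. Together with the lower bound, it also shows that the weak limits are minimizers.
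\end{proof}

\end{document}
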